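\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\tc}{\mathrm{TC}}
\newcommand{\thh}{\mathrm{THH}}
\newcommand{\tp}{\mathrm{TP}}
\newcommand{\tr}{\mathrm{TR}}
\newcommand{\hh}{\mathrm{HH}}
\newcommand{\hc}{\mathrm{HC}}
\newcommand{\can}{\mathrm{can}}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A direct proof that $\tr$ of quasiregular semiperfect rings is even}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
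\maketitle
\begin{abstract}
We deduce the evenness of $\tr(S)$, for $S$ quasiregular semiperfect, directly from the topological Hochschild homology of perfect rings and the Hochschild--Kostant--Rosenberg theorem.
\end{abstract}
\tableofcontents

\section{Introduction}

In this paper we give a short proof of a theorem of Darrell and Riggenbach \cite{DR} on $p$-typical topological restriction homology. Recall that an $\FF_p$-algebra $S$ is quasiregular semiperfect if its Frobenius is surjective and $L_{S/\FF_p}[-1]$ is a flat $S$-module.

\begin{theorem}[Theorem~\ref{thm: main}]\label{thm: A}
For every prime $p$ and every quasiregular semiperfect $\FF_p$-algebra $S$, the spectrum $\tr(S)$ has no homotopy in odd degrees.
\end{theorem}

The original proof computes the $\mathrm{K}$-theory of truncated polynomial algebras over a family of prototype rings, verifies a Mittag-Leffler condition for the resulting towers, and passes to general $S$ by way of prismatic cohomology. Devalapurkar and Mondal \cite[Proposition 2.28]{DM} independently found a simpler proof. They animate Hesselholt's computation of $\tr^r$ of smooth algebras \cite{Hes}, and then control the derived de Rham--Witt forms by a d\'evissage based on Illusie's structure theory \cite{Ill}. The result also appears, for all $\tr^r$, in Andriopoulos' work on the $r$-Nygaard filtration of prismatic cohomology \cite[Theorem 1.8]{And}.

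The proof below needs no prior computation of $\tr$ and no analysis of a tower. It does not use $\mathrm{K}$-theory, de Rham--Witt forms, the Cartier isomorphism, or the comparison of $\tp_0$ with crystalline or prismatic cohomology.

The argument runs as follows. By a formula of Nikolaus and Scholze it is enough to solve the equations
\[
\can(y_{n+1})-\phi(y_n)=a_n\qquad(n\geq 0)
\]
for $y_n\in\tc^-_{2i}(S)$, given $a_n\in\tp_{2i}(S)$. Only $i\geq 1$ needs an argument, and by completeness we may work modulo $p$. The ring $\tc^-_*(S)$ contains classes $u$ and $v$ with $uv=p$. Modulo $p$, the map $\can$ kills the multiples of $u$ and the map $\phi$ kills the multiples of $v$. So if we can write
\[
a_n\equiv\can(vb_n)+\phi(uc_n),
\]
then $y_n=vb_{n-1}-uc_n$ is a solution. To find this decomposition we expand $a_n$ in products of divided powers $[x]^m/m!$ of Teichm\"uller elements. Terms of degree greater than $i$ have the first form. Terms of degree at most $i$ have the second form, because $x$ has a $p$-th root and $i/p<i$.

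Several of the ingredients are borrowed. Splitting a class into two such pieces modulo $p$ is the idea behind the proof by Bhatt, Morrow, and Scholze of the analogous statement for $\tc$ \cite[Lemma 8.19]{BMS2}. There the pieces come from the Hodge and conjugate filtrations, which play a similar role in \cite{DM}. Our use of an integral lift of $\FF_p[z^{1/p^\infty}]/(z)$ follows the proof of \cite[Theorem 8.17]{BMS2}. The Nikolaus--Scholze formula is also used in the last section of \cite{DR}, and passing from it to circle fixed points is the method of \cite{And}. The simplification is that the decomposition solves the whole infinite system in one line, and that it follows from the single relation \eqref{eqn: divided powers}, so that the ring $\tp_0(S)$ never has to be identified.

\section{The negative topological cyclic homology of quasiregular semiperfect rings}

This section fixes notation and collects the standard facts that we use. From now on $S$ is quasiregular semiperfect, $R=S^\flat$ is its inverse limit perfection, and $I$ is the kernel of the surjection $R\to S$. We write $\TT$ for the circle group and $\doteq$ for equality up to a unit of $\ZZ_p$.

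The spectrum $X=\thh(S)$ is connective and $p$-complete. Hence $\tc^-(S)=X^{h\TT}$ and $\tp(S)=X^{t\TT}$ are $p$-complete, and $\tp(S)\simeq (X^{tC_p})^{h\TT}$ by \cite[Lemma II.4.2]{NS}. We have the canonical map and the cyclotomic Frobenius $\can,\phi\colon\tc^-(S)\to\tp(S)$, both of which are ring maps. We quote the following.

\begin{enumerate}[(a)]
\item (B\"okstedt, Nikolaus--Scholze \cite[\S IV.4]{NS}.) There are classes $u$ and $v$ of degrees $2$ and $-2$ with
\[
\thh_*(\FF_p)=\FF_p[u],\qquad \tc^-_*(\FF_p)=\ZZ_p[u,v]/(uv-p),\qquad \tp_*(\FF_p)=\ZZ_p[v^{\pm1}],
\]
and $\can(v)=v$, $\phi(v)\doteq pv$, $\phi(u)\doteq v^{-1}$. There is a $\TT$-equivariant map of $\mathbb{E}_\infty$-rings $\ZZ\to\thh(\FF_p)$, where $\ZZ$ has the trivial action.
\item (\cite[Theorem 1.6 and Proposition 6.2]{BMS2}.) For the perfect ring $R$ we have $\tc^-_0(R)\cong W(R)$, compatibly with the projections to $R$, and $\phi$ acts as the Witt vector Frobenius. In particular $\phi$ is bijective on $W(R)$, and $\phi([x])=[x]^p$.
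\item (Hochschild--Kostant--Rosenberg, see \cite[Lemma 5.14]{BMS2}.) There is an isomorphism of graded rings $\hh_*(S/\FF_p)=\hh_*(S/R)\cong\Gamma^*_S(I/I^2)$, with $I/I^2$ in degree $2$. This holds for any presentation of $S$ as a quotient of a perfect ring, naturally in the pair $(R,I)$.
\end{enumerate}

Write $\pi_*\ZZ^{h\TT}=\ZZ[t]$. The image of $t$ generates $\tc^-_{-2}(\FF_p)$, since it is nonzero in $\pi_{-2}\FF_p^{h\TT}$, and we take $v$ to be this image. If $Y$ is a $\ZZ$-module in spectra with $\TT$-action, then the cofiber sequence $(\TT/C_m)_+\to S^0\to S^{\mathbb{C}(m)}$ for the character of weight $m$ gives the Gysin cofiber sequence
\begin{equation}\label{eqn: gysin}
\Sigma^{-2}Y^{h\TT}\xrightarrow{\ mt\ }Y^{h\TT}\longrightarrow Y^{hC_m}.
\end{equation}

Let $A$ denote the graded $W(R)$-algebra $\tc^-_*(S)$. The next lemma belongs to \cite[\S 7]{BMS2}; its proof is short enough to repeat.

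\begin{lem}\label{lem: formal}
The ring $A$ is even and $v$-adically separated, the elements $u,v,p$ are nonzerodivisors in it, and
\[
A/v=\thh_*(S),\qquad A/(u,v)=\hh_*(S/\FF_p).
\]
The map $\can$ is bijective in degrees $\leq 0$ and identifies $\tp_*(S)$ with $A[v^{-1}]$.
\end{lem}

\begin{proof}
Since $\hh(S/\FF_p)=X\otimes_{\thh(\FF_p)}\FF_p$, there is by (a) an equivariant cofiber sequence $\Sigma^2X\xrightarrow{u}X\to\hh(S/\FF_p)$. The last term is even by (c), so $X$ is even by induction on the degree. The homotopy fixed point spectral sequences of $X$ and $\hh(S/\FF_p)$ therefore degenerate. Thus $A$ is even and $v$-adically separated, and $\tc^-(S)/u=\hc^-(S/\FF_p)$ is even. So is $\tc^-(S)/v$, which is $X$ by \eqref{eqn: gysin}. The long exact sequences now give the first sentence, using $p=uv$. For the second, the fiber $\Sigma X_{h\TT}$ of $\can$ is $1$-connective, and $v$ is a unit in $\tp_*(S)$.
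\end{proof}

From now on we regard $A$ as a subring of $\tp_*(S)$ and omit $\can$. In this larger ring $u=pv^{-1}$.

\section{The divided power classes and their Frobenius}

Our aim here is the decomposition described in the introduction. We first lift the generators of $\hh_*(S/\FF_p)$ to $A$, by a calculation in ordinary cyclic homology for the one-variable prototype.

\begin{lem}\label{lem: divided powers}
For $x\in I$ and $m\geq 0$ there is a class $\sigma_m(x)\in A_{2m}$ such that
\begin{equation}\label{eqn: divided powers}
m!\,v^m\sigma_m(x)=[x]^m,
\end{equation}
and whose image in $\hh_{2m}(S/\FF_p)=\Gamma_S^m(I/I^2)$ is a unit multiple of the $m$-th divided power of $x$.
\end{lem}

\begin{proof}
Put $P=\ZZ[z^{1/p^\infty}]$ and $Q=P/(z)$. Resolve $Q$ by the exterior algebra over $P$ on a class $\epsilon$ of degree $1$ with $d\epsilon=z$. Its normalized Hochschild complex over $P$ is free on the elements
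\[
s_m=1\otimes\epsilon^{\otimes m},\qquad e_m=\epsilon\otimes\epsilon^{\otimes m}\qquad(m\geq 0)
\]
of degrees $2m$ and $2m+1$. Up to sign, the differential sends $e_m$ to $zs_m$ and Connes' operator sends $e_m$ to $(m+1)s_{m+1}$. Both kill $s_m$. So $s_m$ defines a class in $\hc^-_{2m}(Q/P)$ lifting a generator of $\hh_{2m}(Q/P)\cong Q$, and $zs_m=\pm(m+1)ts_{m+1}$. By induction,
\begin{equation}\label{eqn: prototype}
z^m=\pm\, m!\,t^ms_m\quad\text{in }\hc^-_0(Q/P).
\end{equation}

We now carry this relation to $A$. Sending $z^{1/p^k}$ to $x^{1/p^k}$ defines ring maps $P\to R$ and $Q/p\to S$. We have $Q=\ZZ\otimes\Sigma^\infty\Pi$, where $\Pi$ is the pointed monoid consisting of $0$ and the powers $z^a$ in $Q$. Thus (a) gives an equivariant map of $\mathbb{E}_\infty$-rings
\[
\hh(Q/\ZZ)=\ZZ\otimes\thh(\Sigma^\infty\Pi)\longrightarrow\thh(\FF_p)\otimes\thh(\Sigma^\infty\Pi)=\thh(Q/p)\longrightarrow X
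\]
lifting the natural map to $\hh(S/\FF_p)$. Because $P/p$ is perfect, $\hh(Q/\ZZ)\to\hh(Q/P)$ is a $p$-adic equivalence. As $X$ is $p$-complete, our map extends uniquely over $\hh(Q/P)$. On homotopy fixed points we obtain a ring map $f\colon\hc^-_*(Q/P)\to A$ with $f(t)=v$.

We claim that $f(z)=[x]$. The elements $f(z^{1/p^k})$ and $[x^{1/p^k}]$ of $A_0$ have the same image in $S$, so they are congruent modulo the ideal $J=vA_2$. Since $p\in J$, their $p^k$-th powers $f(z)$ and $[x]$ are congruent modulo $J^{k+1}\subseteq v^{k+1}A$. This holds for every $k$, and the claim follows from Lemma~\ref{lem: formal}.

By \eqref{eqn: prototype}, the class $\sigma_m(x)=\pm f(s_m)$ satisfies \eqref{eqn: divided powers}. Finally, $s_m$ reduces to a generator of the free rank one $Q/p$-module $\hh_{2m}((Q/p)/(P/p))=\Gamma^m_{Q/p}((z)/(z^2))$, that is, to a unit multiple of the $m$-th divided power of $z$. The last assertion follows from the naturality in (c).
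\end{proof}

\begin{lem}\label{lem: decomposition}
For every $i\geq 1$ we have
\[
\tp_{2i}(S)=vA_{2i+2}+\phi(uA_{2i-2})+p\,\tp_{2i}(S).
\]
\end{lem}

\begin{proof}
Let $M_j\subseteq A_{2j}$ be the subgroup generated by the monomials
\[
\mu=w\,\sigma_{m_1}(x_1)\cdots\sigma_{m_r}(x_r),\qquad w\in W(R),\quad x_k\in I,\quad m_1+\dots+m_r=j.
\]
By Lemma~\ref{lem: divided powers} it surjects onto $\Gamma^j_S(I/I^2)$, so $A_{2j}=M_j+vA_{2j+2}+uA_{2j-2}$ by Lemma~\ref{lem: formal}. Since $u=pv^{-1}$, this gives
\[
v^{j-i}A_{2j}\subseteq v^{j-i}M_j+v^{j+1-i}A_{2j+2}+p\,\tp_{2i}(S).
\]
Starting from $\tp_{2i}(S)=v^{-i}A_0$ and applying this for $j=0,\dots,i$, we find
\[
\tp_{2i}(S)=\sum_{j=0}^{i}v^{j-i}M_j+vA_{2i+2}+p\,\tp_{2i}(S).
\]
It remains to show that $v^{j-i}\mu\in\phi(uA_{2i-2})$ for each monomial $\mu\in M_j$ with $j\leq i$.

Consider first a single factor $\sigma_m(x)$. Put $q=\lfloor m/p\rfloor$, so that $m!\doteq p^qq!$, and set
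\[
\tau_m(x)=[x^{1/p}]^{m-pq}\,\sigma_q(x)\in A_{2q}.
\]
As $\tp_*(S)$ is torsion free, we can compute the Frobenius of this class from \eqref{eqn: divided powers}:
\[
\phi(\tau_m(x))=[x]^{m-pq}\,\frac{[x]^{pq}}{q!\,\phi(v)^q}\doteq\frac{[x]^m}{m!\,v^q}=v^{m-q}\sigma_m(x).
\]
For the monomial $\mu$, put $\ell=\sum_k\lfloor m_k/p\rfloor$. Then $\ell\leq i/p<i$, so the element
\[
u^{i-\ell}\,\phi^{-1}(w)\,\tau_{m_1}(x_1)\cdots\tau_{m_r}(x_r)
\]
lies in $uA_{2i-2}$. Since $\phi(u)\doteq v^{-1}$, its image under the $\ZZ_p$-linear map $\phi$ is $v^{\ell-i}v^{j-\ell}\mu=v^{j-i}\mu$ up to a unit of $\ZZ_p$.
\end{proof}

\section{The odd topological restriction homology of quasiregular semiperfect rings}

We finish by reducing Theorem~\ref{thm: A} to a system of equations in $A$ and solving it. The one further result that we quote is the Nikolaus--Scholze description of $\tr$; see \cite[Corollary II.4.7 and the proof of Theorem II.4.10]{NS} or \cite[Remark 2.4.5]{McC}. It holds for every connective ring spectrum, and says that there is a fiber sequence
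\begin{equation}\label{eqn: tr}
\tr(S)\longrightarrow\prod_{n\geq 0}X^{hC_{p^n}}\longrightarrow\prod_{n\geq 0}(X^{tC_p})^{hC_{p^n}}.
\end{equation}
The $n$-th component of the second map is the difference of the canonical map on the factor $X^{hC_{p^{n+1}}}=(X^{hC_p})^{hC_{p^n}}$ and the map induced by the Frobenius $X\to X^{tC_p}$ on the factor $X^{hC_{p^n}}$.

\begin{lem}\label{lem: reduction}
For every $i\in\ZZ$, the group $\tr_{2i-1}(S)$ is a quotient of the cokernel of
\[
\partial\colon\prod_{n\geq 0}A_{2i}\longrightarrow\prod_{n\geq 0}\tp_{2i}(S),\qquad (y_n)_n\longmapsto\bigl(y_{n+1}-\phi(y_n)\bigr)_n.
\]
\end{lem}

\begin{proof}
Apply \eqref{eqn: gysin} with $m=p^n$ to $X$ and to $X^{tC_p}$, which are equivariant $\ZZ$-algebras through $\ZZ\to X\to X^{tC_p}$. The class $p^nt$ acts on $A$ by $p^nv$ and on $\tp_*(S)$ by $p^n\phi(v)\doteq p^{n+1}v$. Both actions are injective by Lemma~\ref{lem: formal}, so the maps
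\[
A\to\pi_*X^{hC_{p^n}}\qquad\text{and}\qquad\tp_*(S)\to\pi_*(X^{tC_p})^{hC_{p^n}}
\]
given by restricting from $\TT$ to $C_{p^n}$ are surjective. In particular the middle term of \eqref{eqn: tr} is even, and $\tr_{2i-1}(S)$ is the cokernel of the second map of \eqref{eqn: tr} on $\pi_{2i}$. The surjections commute with the canonical and Frobenius maps, so the cokernel of $\partial$ surjects onto this group.
\end{proof}

\begin{thm}\label{thm: main}
If $S$ is a quasiregular semiperfect $\FF_p$-algebra, then $\tr_{2i-1}(S)$ vanishes for every $i\in\ZZ$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem: reduction} it suffices to show that $\partial$ is surjective. Let $(a_n)_n$ be an element of its target. If $i\leq 0$ then $A_{2i}=\tp_{2i}(S)$, and we take $y_0=0$ and $y_{n+1}=a_n+\phi(y_n)$.

Let $i\geq 1$. The source and target of $\partial$ are torsion free homotopy groups of $p$-complete spectra, hence $p$-adically complete. It is therefore enough to prove surjectivity modulo $p$. By Lemma~\ref{lem: decomposition} there are $b_n\in A_{2i+2}$ and $c_n\in A_{2i-2}$ with
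\[
a_n\equiv vb_n+\phi(uc_n)\pmod{p\,\tp_{2i}(S)}.
\]
Put $b_{-1}=0$ and $y_n=vb_{n-1}-uc_n\in A_{2i}$. Then
\[
y_{n+1}-\phi(y_n)=vb_n+\phi(uc_n)-uc_{n+1}-\phi(v)\phi(b_{n-1})\equiv a_n\pmod{p\,\tp_{2i}(S)},
\]
because $u=pv^{-1}$ and $\phi(v)\doteq pv$ are divisible by $p$ in $\tp_*(S)$.
\end{proof}

\begin{rem}
The spectrum $\tr^r(S)$ is the fiber of the map obtained from \eqref{eqn: tr} by keeping the factors $n\leq r-1$ in the source and $n\leq r-2$ in the target. A solution of the infinite system also solves its first $r-1$ equations. The same proof thus recovers the evenness of every $\tr^r(S)$, as in \cite[Theorem 1.8]{And}.
\end{rem}

\end{document}
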